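# Every Drinfeld associator extends explicitly to every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taniguchi proved that the Knizhnik–Zamolodchikov associator extends, over $\mathbb C$, to a genus $g$ associator in the sense of Gonzalez. We extend every Drinfeld associator, over every $\mathbb Q$-algebra, by a closed formula. In particular, rational associators exist in all genera. The formula is a morphism of bitorsors, so the genus $g$ Grothendieck–Teichmüller groups split over the classical ones. We also identify the homotopical associators of Campos–Idrissi–Willwacher with Gonzalez' associators modulo an explicit conjugation action.

## 1. Introduction

A Drinfeld associator identifies completed framed braids in the plane with chord diagrams, compatibly with cabling. A *Gonzalez–Drinfeld (GD) associator* [Go] extends such an identification to framed braids on a closed oriented surface $\Sigma$ of genus $g$. For a commutative $\mathbb Q$-algebra $\mathbb K$ there is thus a forgetful map
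$$\mathrm{Ass}_g(\mathbb K)\longrightarrow \mathrm{Ass}(\mathbb K),$$
and there are corresponding homomorphisms $\mathrm{GT}_g\to\mathrm{GT}$ and $\mathrm{GRT}_g\to\mathrm{GRT}$.

### Previous results

- In genus one, Calaque–Enriquez–Etingof [CEE] and Enriquez [E1] extended every Drinfeld associator to an elliptic associator. Enriquez also split the elliptic Grothendieck–Teichmüller group.
- Bezrukavnikov [Bez] and Enriquez [E2] determined the Malcev Lie algebras of pure surface braid groups, for each number of strands separately.
- For $g\ge2$, the best result on GD associators is Taniguchi's [Ta]. He proved Gonzalez' conjecture that the monodromy of a framed KZB connection is a point of $\mathrm{Ass}_g(\mathbb C)$. This point lies over the KZ associator.
- Campos–Idrissi–Willwacher [CIW] extended Drinfeld associators to genus $g$ in a different, homotopical sense, by zigzags of quasi-isomorphisms. Whether the two notions agree is stated as an open question in [Ta]. Felder [Fe] studied the associated deformation complex.

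The survey [CR] records the expectation that any Drinfeld associator suffices to construct higher genus associators. It announces work of Brochier on this, which to my knowledge has not appeared.

### New results

**Theorem A.** *For every $g\ge0$, every commutative $\mathbb Q$-algebra $\mathbb K$ and every $\phi\in\mathrm{Ass}(\mathbb K)$, formula (6) below defines a GD associator $(\phi,Z_\phi)\in \mathrm{Ass}_g(\mathbb K)$, naturally in $\mathbb K$. In particular $\mathrm{Ass}_g(\mathbb Q)\neq\emptyset$.*

The formula is as follows. Cut $\Sigma$ into a sphere with $2g$ holes $1^\pm,\dots,g^\pm$. Treat the holes as fixed strands, apply $\phi$, and substitute
$$t_{i,a^+}\mapsto \frac{\operatorname{ad}x_i^a}{1-e^{-\operatorname{ad}x_i^a}}\,y_i^a-\frac{t_{ii}}2,\qquad t_{i,a^-}\mapsto \frac{\operatorname{ad}x_i^a}{1-e^{\operatorname{ad}x_i^a}}\,y_i^a-\frac{t_{ii}}2 .$$
Each time strand $i$ passes through the $a$-th handle, insert $e^{x_i^a}$.

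**Theorem B.** *There are homomorphisms $s:\mathrm{GRT}\to\mathrm{GRT}_g$ and $s':\mathrm{GT}\to\mathrm{GT}_g$, natural in $\mathbb K$, which split the projections and satisfy*
$$Z_{\gamma\circ\phi\circ F}=s(\gamma)\circ Z_\phi\circ s'(F).$$
*Hence, with $R_g=\ker(\mathrm{GT}_g\to\mathrm{GT})$,*
$$\mathrm{GT}_g\cong R_g\rtimes\mathrm{GT},\qquad \mathrm{Ass}_g\cong\mathrm{Ass}\times R_g .$$
*For $g\geq1$, the group $s'(\mathrm{GT}_1)$ commutes with the Dehn twists about $3g-1$ disjoint curves that cut $\Sigma$ into a disc and pairs of pants.*

**Theorem C.** *Let $g\ge1$ and let $\mathbb K$ be a field of characteristic zero. The set of Campos–Idrissi–Willwacher associators, defined precisely in §7, is in canonical bijection with*
$$\mathrm{Ass}_g(\mathbb K)\big/\exp\hat{\mathfrak t}_{g,1}.$$
*An element of the one-strand group $\exp\hat{\mathfrak t}_{g,1}$ acts on $n$ strands by conjugation with its $n$-fold cable.*

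The proofs do not use the KZB connection. Taking for $\phi$ the KZ associator recovers the existence statement of [Ta]. We do not determine the group $R_g$.

Three ideas come from elsewhere. The Bernoulli substitution is that of the genus one theory [CEE, E1], and it also appears in the $A$-periods of Enriquez' connection [E2]. Building the configuration spaces of $\Sigma$ from a holed sphere is the starting point of [CIW]. The proof of Theorem C follows the pattern of Fresse's genus zero theorem [Fr].

## 2. Definitions

Paths are composed from left to right. Maps and functors are composed in the usual order.

Let $\mathrm{Pa}(I)$ be the set of parenthesised permutations ("words") of a finite set $I$. For $I=\emptyset$ it consists of the empty word. A word stands for the contractible set of configurations on $\mathbb R$ in the given order, with all frames pointing right.

The groupoid $\mathbf B(I)$ has objects $\mathrm{Pa}(I)$. Its arrows are homotopy classes of paths of framed configurations in $\mathbb C$. Cabling makes $\mathbf B$ an operad, in which inserting the empty word deletes a strand. Paths in $\Sigma$, based in a small disc at a chosen base frame, similarly form a right $\mathbf B$-module $\mathbf B_\Sigma$.

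We use the framed Lie algebras of [Ta] and omit the superscript $f$. The Lie algebra $\mathfrak t_I$ has generators $t_{ij}=t_{ji}$ for $i,j\in I$, with relations
$$[t_{ij},t_{kl}]=0\quad(\{i,j\}\cap\{k,l\}=\emptyset),\qquad [t_{ij},t_{ik}+t_{jk}]=0\quad(k\notin\{i,j\}).\tag{1}$$
The Lie algebra $\mathfrak t_{g,I}$ has further generators $x_i^a,y_i^a$ for $1\le a\le g$. Its further relations are
$$[x_i^a,y_j^b]=\delta_{ab}t_{ij},\qquad [x_i^a,x_j^b]=[y_i^a,y_j^b]=0\qquad(i\ne j),$$
$$[v_k,t_{ij}]=0\quad(k\notin\{i,j\}),\qquad [v_i+v_j,t_{ij}]=0\qquad(v=x^a\text{ or }y^a),$$
$$\sum_a[x_i^a,y_i^a]+\sum_{j\ne i}t_{ij}=(g-1)t_{ii}.\tag{2}$$
The elements $t_{ii}$ are central. We put $\deg x=\deg y=1$ and $\deg t=2$. A hat denotes degree completion, with coefficients in $\mathbb K$.

Doubling the index $i$ into $i,j$ acts by
$$v_i\mapsto v_i+v_j,\qquad t_{ik}\mapsto t_{ik}+t_{jk}\quad(k\neq i),\qquad t_{ii}\mapsto t_{ii}+2t_{ij}+t_{jj}.$$
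Deleting $i$ kills all generators with that index, and inserted chords keep their names. In this way the groups $E(I)=\exp\hat{\mathfrak t}_I$ form an operad, and the groups $E_g(I)=\exp\hat{\mathfrak t}_{g,I}$ form a right module over it. We view groups as groupoids with one object.

A **Drinfeld associator** is an operad morphism $\phi:\mathbf B\to E$ that identifies $E(I)$ with the $\mathbb K$-prounipotent completion of each vertex group of $\mathbf B(I)$. A **GD associator** is a pair $(\phi,Z)$, where $Z:\mathbf B_\Sigma\to E_g$ is a module morphism over $\phi$ with the same property.

This is the definition of [Go, Ta]. Indeed, giving $E(I)$ and $E_g(I)$ the object set $\mathrm{Pa}(I)$ yields the groupoids of parenthesised chord diagrams. A GD associator then becomes an object-fixing isomorphism from the completion of $(\mathbf B,\mathbf B_\Sigma)$ to the chord diagram pair. The groups $\mathrm{GT}_g$ and $\mathrm{GRT}_g$ are the object-fixing automorphism groups of the source and the target. The groups $\mathrm{GT}$ and $\mathrm{GRT}$ are those of the operads alone.

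We use the following genus zero facts [Dr, BN, Fr, Go]. The definition above is equivalent to Drinfeld's, and $\mathrm{Ass}(\mathbb Q)\ne\emptyset$. Let $\alpha:(12)3\to1(23)$ be the rebracketing, $\sigma:12\to21$ the counterclockwise half-turn, and $F_1$ the counterclockwise full turn of a frame. Then
$$\phi(\alpha)=\Phi(t_{12},t_{23}),\qquad \phi(\sigma)=e^{\mu t_{12}/2},\qquad\phi(F_1)=e^{\mu t_{11}/2}.$$
Here $\mu\in\mathbb K^\times$, and $\Phi$ is the exponential of a Lie series without linear term. It satisfies
$$\Phi(u,v)\Phi(v,u)=1,\qquad \Phi(u+c,v)=\Phi(u,v+c)=\Phi(u,v)\ \text{ if } [c,u]=[c,v]=0.\tag{3}$$
The subgroup $\mathrm{GT}_1\subset\mathrm{GT}$ consists of the elements that preserve $\mu$.

## 3. The substitution

Put $f(u)=u/(1-e^{-u})$. Then $f(u)-f(-u)=u$ and $e^uf(-u)=f(u)$. Define
$$\tau^+(x,y)=f(\operatorname{ad}x)\,y,\qquad \tau^-(x,y)=-f(-\operatorname{ad}x)\,y .$$

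Let $\mathfrak e$ be the graded Lie algebra over $\mathbb Q$ with generators $x_1,y_1,x_2,y_2,t$ and relations
$$[x_1,x_2]=[y_1,y_2]=0,\quad [x_1,y_2]=[x_2,y_1]=t,\quad [x_1+x_2,t]=[y_1+y_2,t]=0.$$
For each handle and each pair of distinct strands there is an evident map $\mathfrak e\to\mathfrak t_{g,I}$. Write $\tau_i^\pm=\tau^\pm(x_i,y_i)$ and $\xi_i=\operatorname{ad}x_i$.

**Lemma 1.** *The following identities hold in the completion of $\mathfrak e$, as do those obtained by exchanging $1$ and $2$.*

- (a) $\tau_1^++\tau_1^-=[x_1,y_1]$ and $e^{\xi_1}\tau_1^-=-\tau_1^+$.
- (b) $e^{\pm\xi_1}\tau_2^\pm=\tau_2^\pm+t$.
- (c) $\tau^\pm(x_1+x_2,y_1+y_2)=\tau_1^\pm+\tau_2^\pm+t$ and $[\tau_1^\pm+\tau_2^\pm,t]=0$.
- (d) $[\tau_1^\pm,\tau_2^\pm+t]=0$ and $[\tau_1^\mp,\tau_2^\pm]=0$.

*Proof.* Exchanging $1$ and $2$ is an automorphism of $\mathfrak e$. So is $(x_i,y_i,t)\mapsto(-x_i,-y_i,t)$, which exchanges $\tau^+$ and $\tau^-$. It therefore suffices to treat the upper signs.

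Part (a) restates the two identities for $f$.

The operators $\xi_1,\xi_2$ commute, $\xi_1y_2=\xi_2y_1=t$, and $(\xi_1+\xi_2)t=0$. Hence
$$(e^{\xi_1}-1)f(\xi_2)y_2=\frac{e^{\xi_1}-1}{\xi_1}f(-\xi_1)\,t=t,$$
which is (b). In the same way,
$$\big(f(\xi_1+\xi_2)-f(\xi_1)\big)y_1=\frac{f(\xi_1)-1}{\xi_1}\,t,\qquad \big(f(\xi_1+\xi_2)-f(\xi_2)\big)y_2=\frac{1-f(-\xi_1)}{\xi_1}\,t .$$
The right sides add up to $t$. This gives the first identity in (c). The second follows because $t$ commutes with $x_1+x_2$ and $y_1+y_2$.

For (d), the Jacobi identity gives
$$[[x_1,y_1],x_2]=-[x_1,t]=-[t,x_2],\qquad [[x_1,y_1],y_2]=[t,y_1]=-[t,y_2].$$
So $[x_1,y_1]+t=\tau_1^++\tau_1^-+t$ commutes with $x_2$ and $y_2$, and hence with $\tau_2^+$. Together with (c), this gives
$$\epsilon:=[\tau_1^+,\tau_2^++t]=[\tau_1^++t,\tau_2^+]=-[\tau_1^-,\tau_2^+].$$
By (a) and (b), $e^{\xi_1}$ sends the last expression to the first. Thus $e^{\xi_1}\epsilon=\epsilon$, and so $[x_1,\epsilon]=0$.

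The six relations of $\mathfrak e$ exactly prescribe the action of $x_2$ and $y_2$ on $x_1,y_1,t$. Hence $\mathfrak e=L(x_1,y_1,t)\rtimes L(x_2,y_2)$, where $L$ denotes the free Lie algebra. The homogeneous components of $\epsilon$ lie in the ideal $L(x_1,y_1,t)$ and have degree at least $2$. The centraliser of $x_1$ in this free Lie algebra is $\mathbb Qx_1$. Therefore $\epsilon=0$. ∎

Let $H=\{1^+,1^-,\dots,g^+,g^-\}$. Let $\mathfrak n_I$ be the kernel of the map $\mathfrak t_{I\sqcup H}\to\mathfrak t_H$ that deletes $I$. For $h=a^\pm$ write $\tau_i^h=\tau^\pm(x_i^a,y_i^a)$.

**Lemma 2.** *There is a continuous Lie algebra morphism $\rho:\hat{\mathfrak n}_I\to\hat{\mathfrak t}_{g,I}$ with*
$$\rho(t_{ij})=t_{ij},\qquad \rho(t_{ih})=\tau_i^h-\tfrac12t_{ii}\qquad(i,j\in I,\ h\in H).\tag{4}$$
*It commutes with relabelling, doubling and deletion of indices in $I$. For each $i\in I$,*
$$\rho\Big(\sum_{p\in I\sqcup H}t_{ip}\Big)=0.\tag{5}$$

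*Proof.* We first find a presentation of $\mathfrak n_I$. Let $\mathfrak n'$ be generated by the $t_{ip}$ with $i\in I$ and $p\in I\sqcup H$, subject to those relations (1) that involve only these generators. Write $I=\{1,\dots,n\}$. Let $\mathfrak f_m\subset\mathfrak n'$ be generated by the $t_{mp}$ with $p\in H\cup\{1,\dots,m-1\}$.

The relations give $[\mathfrak f_j,\mathfrak f_m]\subset\mathfrak f_m$ for $j<m$. So $\mathfrak n'$ is spanned by the $\mathfrak f_m$ and the central elements $t_{ii}$. The unframed Drinfeld–Kohno algebra is an iterated semidirect product of free Lie algebras [Ko, Dr]. Thus the image of each $\mathfrak f_m$ in $\mathfrak n_I$ is free on the stated generators, and $\mathfrak n_I$ is the direct sum of these images and the lines spanned by the $t_{ii}$. Hence $\mathfrak n'\cong\mathfrak n_I$.

Now we check the relations. Those not involving $H$ hold by definition. Since the $t_{ii}$ are central, the remaining ones become, for $i\ne j$,
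$$[\tau_i^h,t_{kl}]=0\ \ (i\notin\{k,l\}),\qquad[\tau_i^h,\tau_j^{h'}]=0\ \ (h\ne h'),$$
$$[\tau_i^h+\tau_j^h,t_{ij}]=0,\qquad[\tau_i^h,\tau_j^h+t_{ij}]=0.$$
The first is immediate, and so is the second when $h,h'$ belong to different handles. The others are Lemma 1(c) and (d).

By Lemma 1(c), doubling $i$ sends $\rho(t_{ih})$ to
$$\tau_i^h+\tau_j^h+t_{ij}-\tfrac12(t_{ii}+2t_{ij}+t_{jj})=\rho(t_{ih}+t_{jh}).$$
The other compatibilities are immediate. By Lemma 1(a), the left side of (5) is
$$\sum_a[x_i^a,y_i^a]+\sum_{j\ne i}t_{ij}+(1-g)t_{ii},$$
which vanishes by (2). ∎

## 4. A presentation of surface braids

### The surface and the groupoid

Fix a word $T\in\mathrm{Pa}(H)$. Choose real numbers $p_h$ in the order given by $T$, at mutual distances greater than $2$. Let $S\subset\mathbb C$ be the complement of the closed unit discs about the $p_h$. Form $\Sigma$ from $\overline S\cup\{\infty\}$ by gluing the boundary of hole $a^+$ to that of hole $a^-$ through
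$$z\longmapsto p_{a^-}-\frac1{z-p_{a^+}} .$$
Let $c_a\subset\Sigma$ be the resulting curve.

The gluing map is holomorphic and has positive derivative on the real axis. So a point that enters hole $a^+$ from the left along $\mathbb R$, with its frame pointing right, leaves hole $a^-$ on the right, with its frame still pointing right.

Let $W(I)\subset\mathrm{Pa}(I\sqcup H)$ consist of the words that become $T$ when $I$ is deleted. A word in $W(I)$ stands for the contractible set of configurations of $I$ on $\mathbb R\cap S$, with frames pointing right, in which points and holes appear in the given order.

Let $\mathbf G(I)$ be the fundamental groupoid of framed configurations in $\Sigma$ on these base sets. Define $\mathbf G_S(I)$ in the same way using $S$, and call its arrows *planar*. Both are right $\mathbf B$-modules under cabling. The words $(u\,T)$ with $u\in\mathrm{Pa}(I)$ span a full submodule of $\mathbf G$. This submodule is $\mathbf B_\Sigma$, with the base frame to the left of all holes.

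Replacing each hole by a constant framed strand gives a functor $\mathbf G_S(I)\to\mathbf B(I\sqcup H)$. It commutes with operadic composition at indices in $I$.

### Some arrows

Fix $i\in I$, a handle $a$, and $w\in W(I\setminus i)$. Let $w^+$ be obtained from $w$ by replacing $a^+$ with $(i\,a^+)$. Let $w^-$ be obtained by replacing $a^-$ with $(a^-\,i)$.

- $P_i^a=P_i^a(w):w^+\to w^-$ slides $i$ to the right through the handle.
- For planar $b:w\to w'$, the arrow $b^\pm:w^\pm\to w'^\pm$ performs $b$ while $i$ rests next to hole $a^\pm$. In $\mathbf B(I\sqcup H)$ it is $b$ with strand $a^\pm$ doubled.
- $\lambda^\pm$ is the loop at $w^\pm$ that rotates $i$, together with its frame, once counterclockwise about $p_{a^\pm}$.
- $\ell_i$ is the loop at $(i\,w)$ in which $i$ goes once counterclockwise around all other points and holes, while its frame turns twice counterclockwise.

For $i\ne j$ and a word in $W(I\setminus\{i,j\})$, let $Q_{ij}^a$ slide the pair $(ij)$ through the handle. Displaying only the two subwords that change, it is the composite
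$$\big[(ij)a^+,\ a^-\big]\xrightarrow{\alpha}\big[i(ja^+),\ a^-\big]\xrightarrow{P_j^a}\big[ia^+,\ a^-j\big]\xrightarrow{P_i^a}\big[a^+,\ (a^-i)j\big]\xrightarrow{\alpha}\big[a^+,\ a^-(ij)\big].$$
Thus $Q_{ij}^a$ is the result of doubling the moving strand of $P_i^a$.

**Proposition 3.** *The groupoid $\mathbf G(I)$ is obtained from $\mathbf G_S(I)$ by adjoining the invertible arrows $P_i^a(w)$ and imposing the following relations, at all words where they make sense.*

- (R1) $b^+P_i^a=P_i^a\,b^-$ for $b$ in $\mathbf G_S(I\setminus i)$.
- (R2) $F_iP_i^a=P_i^aF_i$ and $\lambda^+P_i^a=P_i^a(\lambda^-)^{-1}$.
- (R3) $P_i^aP_j^{a'}=P_j^{a'}P_i^a$ for $i\ne j$ and $a\ne a'$.
- (R4) $\sigma\,Q_{ij}^a=Q_{ji}^a\,\sigma$, where $\sigma:(ji)\to(ij)$ is the half-turn.
- (R5) $\ell_i=1$.

*Proof.* Let $M$ be the manifold of framed configurations of $I$ in $\Sigma\setminus\{\infty\}$. The conditions "point $i$ lies on $c_a$" define closed, co-oriented hypersurfaces with normal crossings. Let $M_r$ be the locus where exactly $r$ points lie on $\bigcup_a c_a$. It has codimension $r$, and $M_0$ is the framed configuration space of $S$.

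A generic path crosses $M_1$ transversally finitely many times and avoids the deeper strata. A generic homotopy meets $M_2$ in finitely many points and avoids $M_r$ for $r\geq3$. So the fundamental groupoid of $M$ is obtained from that of $M_0$ by adjoining the short paths crossing $M_1$, with two kinds of relations:

- (W) a crossing may be slid along any path in $M_1$;
- (C) the square of four crossings around a point of $M_2$ commutes.

Sliding such a square along $M_2$ uses only (W). It therefore suffices to impose (C) at one point of each component of $M_2$.

*The relations (W).* The components of $M_1$ are indexed by the pairs $(i,a)$. Such a component is the product of $c_a$, the circle of frames of $i$, and the framed configuration space of $I\setminus i$ in $S$. Hence every crossing can be slid to some $P_i^a(w)^{\pm1}$. The third factor gives (R1). The first two factors give (R2), because the gluing map conjugates a rotation about $p_{a^+}$ to the inverse rotation about $p_{a^-}$.

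*The relations (C).* For $i\neq j$, the part of $M_2$ where $i\in c_a$ and $j\in c_{a'}$ is connected. This also holds for $a=a'$, since the space of two distinct ordered points on a circle is connected. For $a\ne a'$, relation (C) is (R3).

For $a=a'$, work in a small chart around the point where $P_i^a$ crosses $c_a$. Choose it so that $c_a$ is vertical and the real axis is horizontal. Use the point of $M_2$ where $i$ lies just above $j$, with horizontal frames. Relation (C) equates two ways of carrying this vertical pair across $c_a$: in one $j$ crosses first, and in the other $i$ does.

Let $r$ and $r'$ be the quarter-turns taking the vertical pair to $(ij)$ and to $(ji)$. The first path deforms to $rQ_{ij}^ar^{-1}$, with $j$ strictly to the right of $i$ during the crossing. This deformation avoids $M_2$, so it uses only (W). Likewise the second path deforms to $r'Q_{ji}^ar'^{-1}$. Since $r'^{-1}r=\sigma$, relation (C) is (R4).

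*The point at infinity.* The complement of $M$ in the framed configuration space of $\Sigma$ is the disjoint union of the connected codimension two submanifolds $\{z_i=\infty\}$. Adding them kills one meridian for each $i$. Along a meridian the frame is constant in the coordinate $\zeta=1/z$. Since $\partial_\zeta=-z^2\partial_z$, the meridian is conjugate to $\ell_i^{\pm1}$. This gives (R5). ∎

## 5. Proof of Theorem A

Let $b$ be a planar arrow, viewed in $\mathbf B(I\sqcup H)$. Deleting $I$ from $b$ gives the identity of $T$. Hence $\phi(b)\in\exp\hat{\mathfrak n}_I$, and we may define $Z=Z_\phi$ on generators by
$$\boxed{\;Z(b)=\rho\big(\phi(b)\big)\quad(b\text{ planar}),\qquad Z\big(P_i^a(w)\big)=e^{x_i^a}.\;}\tag{6}$$
We show that this defines a module morphism $\mathbf G\to E_g$ whose restriction to $\mathbf B_\Sigma$ is a GD associator. When one handle is fixed, we omit its index.

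**Step 1: the value on $Q_{ij}$.** By (3), the central terms in (4) can be dropped inside $\Phi$. So
$$Z(Q_{ij})=\Phi(t_{ij},\tau_j^+)\;e^{x_i+x_j}\;\Phi(\tau_i^-,t_{ij}).$$
Conjugation by $e^{x_i+x_j}$ fixes $t_{ij}$. By Lemma 1(a) and (b), it sends $\tau_i^-$ to
$$-\tau_i^+-t_{ij}=\tau_j^+-c,\qquad c=\tau_i^++\tau_j^++t_{ij}.$$
By Lemma 1(c) and (d), $c$ commutes with $\tau_j^+$ and $t_{ij}$. Now (3) gives
$$Z(Q_{ij})=\Phi(t_{ij},\tau_j^+)\,\Phi(\tau_j^+,t_{ij})\,e^{x_i+x_j}=e^{x_i+x_j}.\tag{7}$$

**Step 2: the relations.**

(R1) We have $\phi(b^\pm)=d^\pm\phi(b)$, where $d^\pm:\mathfrak n_{I\setminus i}\to\mathfrak n_I$ sends $t_{ja^\pm}$ to $t_{ja^\pm}+t_{ij}$ and fixes the other generators. It suffices to check $\rho\, d^+=e^{\operatorname{ad}x_i}\rho\, d^-$ on generators. On $t_{ja^+}$ and $t_{ja^-}$ this is Lemma 1(b). The images of the other generators commute with $x_i$.

(R2) The element $Z(F_i)=e^{\mu t_{ii}/2}$ is central. Also $\phi(\lambda^\pm)=\exp\mu(t_{ia^\pm}+\frac12t_{ii})$, so $Z(\lambda^\pm)=e^{\mu\tau_i^\pm}$. The required identity $e^{\mu\tau_i^+}e^{x_i}=e^{x_i}e^{-\mu\tau_i^-}$ follows from Lemma 1(a).

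(R3) This holds because $[x_i^a,x_j^{a'}]=0$.

(R4) This follows from (7), from $Z(\sigma)=e^{\mu t_{ij}/2}$, and from $[x_i+x_j,t_{ij}]=0$.

(R5) The loop $\ell_i$ is a cable of $\sigma^2F_i^2$. Hence $\phi(\ell_i)=\exp\big(\mu\sum_{p\in I\sqcup H}t_{ip}\big)$, and $Z(\ell_i)=1$ by (5).

By Proposition 3, $Z$ is a well-defined functor $\mathbf G(I)\to E_g(I)$.

**Step 3: the module structure.** Relabelling clearly commutes with $Z$. Every operadic composite factors as
$$b\circ_ib'=(b\circ_i\mathrm{id})(\mathrm{id}\circ_ib').$$
The second factor is planar, and $Z$ sends it to the image of $\phi(b')$, as required. The first factor is obtained from $b$ by doublings or a deletion. These operations are functors, so it suffices to check them on generators.

On planar arrows they commute with $Z$, because $\phi$ is an operad morphism and by Lemma 2. On $P_i^a$ there are three cases.

- Doubling or deleting another strand gives another arrow $P_i^a$, and fixes $x_i^a$.
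- Deleting $i$ gives an identity arrow, and kills $x_i^a$.
- Doubling $i$ gives $Q_{ij}^a$, and the required equality is (7).

**Step 4: bijectivity.** For $g=0$, Proposition 3 says that the framed sphere braid group is the planar one modulo the $\ell_i$. The elements $\mu^{-1}\log\phi(\ell_i)$ are exactly the relators (2). Prounipotent completion is right exact, so we are done in this case.

Let $g\ge1$. Let $\mathfrak p$ be the Malcev Lie algebra over $\mathbb K$ of a vertex group of $\mathbf G(I)$, and let $Z_*:\mathfrak p\to\hat{\mathfrak t}_{g,I}$ be the induced map.

Modulo commutators, the image of $Z_*$ does not depend on the vertex. Planar loops contribute $\mu t_{ij}$, $\mu t_{ii}/2$ and $\mu\tau_i^{a^+}\equiv\mu y_i^a$. Closing up $P_i^a$ by a planar path contributes $x_i^a$ plus a combination of $y$'s and $t$'s. Since $\mu$ is a unit, $Z_*$ is onto modulo commutators, and hence onto.

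The $t_{ii}$ are linearly independent. To see this, delete all strands but one. In $\mathfrak t_{g,1}$ the only relation of degree two is (2), and it does not kill $t_{11}$ when $g\geq1$. So $Z_*$ is injective on the central ideal spanned by the $\log F_i$.

It remains to show that the induced surjection
$$\mathfrak p/\langle\log F_i\rangle\longrightarrow\hat{\mathfrak t}_{g,I}/\langle t_{ii}\rangle$$
is injective. Its source is the Malcev Lie algebra of the unframed pure braid group of $\Sigma$. Source and target are defined over $\mathbb Q$, and they are isomorphic over $\mathbb C$ by [Bez] or [E2, Theorem 4]. Their quotients by corresponding terms of the lower central series are therefore free $\mathbb K$-modules of the same finite rank. A surjection between such modules is bijective. Passing to the limit proves the claim.

Formula (6) is natural in $\mathbb K$, and $\mathrm{Ass}(\mathbb Q)\neq\emptyset$. This proves Theorem A. ∎

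## 6. Proof of Theorem B

In this section, functors between completed groupoids are morphisms of prounipotent groupoids over $\mathbb K$.

Let $\mathbf C(I)$ and $\mathbf N(I)$ be the groupoids with object set $W(I)$ in which every set of arrows is $E_g(I)$ and $\exp\hat{\mathfrak n}_I$, respectively. Then $\rho$ is a functor $\mathbf N(I)\to\mathbf C(I)$. By §5, $Z_\phi$ is an isomorphism from the completion of $\mathbf G(I)$ to $\mathbf C(I)$. Let $X_i^a(w)$ be the arrow $e^{x_i^a}:w^+\to w^-$ of $\mathbf C(I)$. Neither $\rho$ nor $X_i^a(w)$ depends on $\phi$.

We use two observations.

(i) *A functor on $\mathbf N(I)$ is determined by its values on the arrows $\phi(b)$ with $b$ planar.* These arrows connect all objects. The logarithms of the loops among them include elements with leading terms $\mu t_{ip}$ for $p\ne i$, and $\mu t_{ii}/2$. Such elements generate $\hat{\mathfrak n}_I$ topologically.

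(ii) *An automorphism $\Gamma$ of $\mathbf C(I)$ is determined by $\Gamma\circ\rho$ and by its values on the $X_i^a(w)$.* By Proposition 3, these data determine $\Gamma\circ Z_\phi$.

**The sections.** Let $\gamma\in\mathrm{GRT}$. It commutes with deletion and fixes the identity of $T$. So its action on chord diagrams on $I\sqcup H$ preserves $\mathbf N(I)$. Put $\Gamma=Z_{\gamma\phi}Z_\phi^{-1}$. By (6) and (i),
$$\Gamma\circ\rho=\rho\circ\gamma,\qquad\Gamma\big(X_i^a(w)\big)=X_i^a(w).$$
By (ii), $\Gamma$ is independent of $\phi$.

Let $s(\gamma)\in\mathrm{GRT}_g$ consist of $\gamma$ and the restriction of $\Gamma$ to the objects $(u\,T)$. Then $Z_{\gamma\phi}=s(\gamma)Z_\phi$ for every $\phi$. Applying this twice shows that $s$ is a homomorphism.

For $F\in\mathrm{GT}$, let $s'(F)$ consist of $F$ and $Z_\phi^{-1}Z_{\phi F}$. Replacing $\phi$ by $\gamma\phi$ only inserts $s(\gamma)^{-1}s(\gamma)$. Since $\mathrm{GRT}$ acts transitively on $\mathrm{Ass}$, the element $s'(F)$ is independent of $\phi$. Thus $Z_{\phi F}=Z_\phi s'(F)$ for every $\phi$, and $s'$ is a homomorphism.

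Both maps split the projections. The fibre of $\mathrm{Ass}_g\to\mathrm{Ass}$ over $\phi$ is the free orbit $Z_\phi R_g$. This gives the two product decompositions.

**Dehn twists.** For each of the $2g-1$ brackets of $T$, let $J\subset H$ be its set of letters. Choose disjoint circles $c_J\subset S$, centred on $\mathbb R$, so that $c_J$ encloses exactly the holes in $J$ and not the base frame. The $c_J$ and the $c_a$ are $3g-1$ curves. They cut $\Sigma$ into $2g-1$ pairs of pants and a disc containing the base frame.

Let $D$ be the twist about one of these curves, with handedness chosen to match the formulas below. We claim that $Z_\phi DZ_\phi^{-1}$ depends only on $\mu$.

The twist about $c_a$ sends $P_i^a$ to $\lambda^+P_i^a$ and fixes all other generators. Since $Z_\phi(\lambda^+)=\exp(\mu\tau_i^{a^+})$, the claim follows from (i) and (ii).

For $c_J$, let $J(w)$ be the set of letters in the smallest bracket of $w$ that contains $J$. Represent $w$ by a configuration in which exactly these letters lie inside $c_J$. Then $D$ acts on $\mathbf G(I)$. It fixes each $P_i^a(w)$, because that path can be chosen to avoid $c_J$.

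In the plane, $D$ is isotopic to the identity by rotating the disc bounded by $c_J$. So for planar $b:w\to w'$ we have $D(b)=\theta_w^{-1}b\,\theta_{w'}$ in $\mathbf B(I\sqcup H)$, where $\theta_w$ is the full rotation of the bracket $J(w)$. This rotation is a cabled frame turn, so
$$\phi(\theta_w)=\exp\Big(\frac\mu2\sum_{p,q\in J(w)}t_{pq}\Big).$$
The claim again follows from (i) and (ii).

If $F\in\mathrm{GT}_1$, then $\phi$ and $\phi F$ have the same $\mu$. Hence $Z_\phi DZ_\phi^{-1}=Z_{\phi F}DZ_{\phi F}^{-1}$, which says that $s'(F)$ commutes with $D$. ∎

## 7. Proof of Theorem C

Let $g\ge1$ and let $\mathbb K$ be a field of characteristic zero.

### The homotopical definition

A *pair* means an operad together with a right module, with arity zero included. Pairs are the algebras of a multi-sorted algebraic theory $\mathcal L$. That is, pairs in a category with finite products are the product-preserving functors from $\mathcal L$ to that category.

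Let $\mathsf{FM}$ be the pair of framed Fulton–MacPherson spaces of $\mathbb R^2$ and $\Sigma$, viewed as singular simplicial sets. Its fundamental groupoids, on the base points given by words, form $(\mathbf B,\mathbf B_\Sigma)$ [Go]. Sullivan's polynomial forms give a diagram $\Omega\mathsf{FM}:\mathcal L^{op}\to\mathrm{cdga}_{\mathbb K}$.

The model $\mathsf A=(\mathsf{BV}^c,\mathsf{Mo}_g)$ of [CIW] is a pair in $\mathrm{cdga}_{\mathbb K}^{op}$, so it is another such diagram. The algebra $\mathsf{BV}^c(n)$ is generated by the Arnold classes $\omega_{ij}$ and the frame classes $\theta_i$. The algebra $\mathsf{Mo}_g(n)$ is $H^*(\Sigma)^{\otimes n}\otimes\mathsf{BV}^c(n)$ modulo the elements $(\kappa_i-\kappa_j)\omega_{ij}$ for $\kappa\in H^*(\Sigma)$. In it, $d\omega_{ij}$ is the diagonal class and $d\theta_i$ is the Euler class. These algebras are models of the corresponding framed configuration spaces [Bez, CIW].

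In [CIW, §5.2], a genus $g$ associator is a homotopy class of quasi-isomorphisms between $\mathsf A$ and $\Omega\mathsf{FM}$. The compatibility conditions of [CIW, §1.2] express naturality over $\mathcal L$. We therefore use the following precise form of their definition.

**Definition.** A *CIW associator* is an isomorphism $\mathsf A\to\Omega\mathsf{FM}$ in the category of diagrams $\mathcal L^{op}\to\mathrm{cdga}_{\mathbb K}$, localised at the objectwise quasi-isomorphisms.

Write $\mathsf E=(E,E_g)$, and let $N$ denote the nerve.

### Step 1: from forms to spaces

Let $\alpha^a,\beta^a$ be a symplectic basis of $H^1(\Sigma)$. Consider
$$\sum_{i,a}(\alpha_i^a\otimes x_i^a+\beta_i^a\otimes y_i^a)+\sum_{i<j}\omega_{ij}\otimes t_{ij}+\frac12\sum_i\theta_i\otimes t_{ii}.$$
By the defining relations of $\mathfrak t_{g,n}$, this is a Maurer–Cartan element of $\mathsf{Mo}_g(n)\otimes\mathfrak t_{g,n}$. Omitting the first sum gives its analogue for the plane.

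The cocomposition of [CIW] adds the frame class of a cluster to every $\omega_{ij}$ and $\theta_i$ inside that cluster. This is dual to the doubling rule for $t_{ii}/2$. So these elements define a morphism of diagrams $C^*(\mathfrak t,\mathfrak t_g)\to\mathsf A$, where $C^*$ is the Chevalley–Eilenberg algebra on the graded dual.

Without frames, these maps are quasi-isomorphisms by the Koszulness theorems of Kohno [Ko] for the plane and of Bezrukavnikov [Bez] for $g\ge1$. The framed algebras arise on both sides by adjoining $n$ matching generators of degree one. So the framed maps are quasi-isomorphisms too (compare [Fe]). In particular, the minimal models of our spaces are generated in degree one.

Forms and spatial realisation form a Quillen adjunction [BG], which extends to diagrams. The algebras $C^*(\mathfrak g)$ occurring here are cofibrant. Their realisations are naturally weakly equivalent to $N\exp\hat{\mathfrak g}$ [Su; Fr, Part II, Ch. 13]. We obtain a bijection between morphism sets in the homotopy categories of diagrams:
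$$[\mathsf A,\Omega\mathsf{FM}]\cong[\mathsf{FM},N\mathsf E].\tag{8}$$

A minimal model generated in degree one is dual to the Malcev Lie algebra of the fundamental group [Su]. A map of minimal algebras is a quasi-isomorphism exactly when it is an isomorphism. So CIW associators correspond under (8) to the classes that induce isomorphisms from all completed fundamental groups.

### Step 2: from spaces to groupoids

By Bergner's rigidification theorem [Ber], the homotopy category of simplicial algebras over a multi-sorted theory embeds fully faithfully in that of all diagrams on the theory. So we may compute the right side of (8) in simplicial pairs.

Let $Y_0$ be the free pair in sets on a binary operation $m$, a nullary operation $e$, and a unary module element $o$. Send these to the word $(12)$, the empty configuration, and the base frame. Apply the small object argument to $Y_0\to\mathsf{FM}$, using only free cells of dimension at least one. The result is a cofibrant pair $Y$ with vertex set $Y_0$, and a map $Y\to\mathsf{FM}$ with the right lifting property for $\partial\Delta^n\to\Delta^n$, $n\ge1$.

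This lifting property shows that $Y$ consists of Kan complexes. It also shows that the map is injective on $\pi_0$ and bijective on all higher homotopy groups. In every arity, $Y_0$ is nonempty and $\mathsf{FM}$ is connected. So the map is a weak equivalence.

Let $\widetilde{\mathsf B}$ be the fundamental groupoid pair of $Y$. There is a morphism
$$q:\widetilde{\mathsf B}\to(\mathbf B,\mathbf B_\Sigma)$$
that is fully faithful and surjective on objects. On objects it erases the occurrences of $e$.

The fundamental groupoid and the nerve are adjoint, and both preserve finite products. Also $N\mathsf E$ is fibrant, with path object $(N\mathsf E)^{\Delta^1}$. Hence $[\mathsf{FM},N\mathsf E]$ is the set of morphisms of pairs $\Psi:\widetilde{\mathsf B}\to\mathsf E$, modulo natural isomorphisms compatible with the operations.

Such an isomorphism is a morphism $\eta:Y_0\to\mathsf E$ of pairs in sets. For $b:w\to w'$, it replaces $\Psi(b)$ by $\eta(w)^{-1}\Psi(b)\eta(w')$. Since $Y_0$ is free and $E(\emptyset)$ is trivial, $\eta$ amounts to an arbitrary choice of
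$$\eta(m)\in\exp\hat{\mathfrak t}_2,\qquad\eta(o)\in\exp\hat{\mathfrak t}_{g,1}.$$

### Step 3: removing the units

Let $l:m(e,1)\to1$ and $r:m(1,e)\to1$ be the arrows of $\widetilde{\mathsf B}$ that lie over the identity. Since $\mathfrak t_1$ is spanned by $t_{11}$, we have $\Psi(l)=\exp(ut_{11})$ and $\Psi(r)=\exp(vt_{11})$ for some scalars $u,v$. Choosing $\eta(m)=\exp(vt_{11}+ut_{22})$ makes both values trivial.

Occurrences of $e$ can be erased one at a time. So every arrow over an identity is a product of operadic composites of $l^{\pm1}$ and $r^{\pm1}$ with identities. The modified $\Psi$ therefore factors uniquely through $q$. With Step 1, this shows that GD associators map onto CIW associators.

Suppose that two GD associators are related by $\eta$. Both are trivial on $l$ and $r$, so $\eta(m)=\exp(ct_{12})$ for some scalar $c$. On every operad object of arity $n$, the value of $\eta$ is then $\exp(c\sum_{i<j}t_{ij})$. This is central in $E(n)$, so the two underlying Drinfeld associators are equal.

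Let $\Delta_n:\mathfrak t_{g,1}\to\mathfrak t_{g,n}$ be the $n$-fold cabling. The two module maps differ by conjugation with
$$\Delta_n(\eta(o))\,\exp\Big(c\sum_{i<j}t_{ij}\Big).$$
Modulo the central elements $t_{ii}$, we have $\Delta_n(t_{11}/2)=\sum_{i<j}t_{ij}$. So this is conjugation with $\Delta_n(\gamma)$, where $\gamma=\eta(o)\exp(ct_{11}/2)$.

Conversely, every $\gamma\in\exp\hat{\mathfrak t}_{g,1}$ is realised by $\eta(m)=1$ and $\eta(o)=\gamma$. The fibres of the map from GD associators to CIW associators are therefore exactly the orbits of $\exp\hat{\mathfrak t}_{g,1}$. ∎

**Remark.** Theorem C turns the main theorem of [CIW] into a second proof that rational GD associators exist. Formula (6) and Theorem B were proved above without it.
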